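# Minimum Shared Edges on grid graphs: the tight dependence on the number of holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimum Shared Edges (MSE) asks for p paths from s to t such that at most k edges are used more than once. Fluschnik, Hatzel, Härtlein, Molter and Seidler solved it on rectangular grids whose sides are both small or both large compared with p, and proved it NP-hard on subgraphs of grids. We show that on every N-vertex grid subgraph with h holes, MSE can be solved in time $N^{O(\sqrt{h+1})}$. In particular, it is polynomial on all solid grid graphs. The problem is W[1]-hard in h, and the order of the exponent is optimal under the Exponential Time Hypothesis (ETH). We also show that MSE is fixed-parameter tractable and has a polynomial kernel in the number of edges removed from a rectangular grid. This proves the conjecture of Fluschnik et al. on narrow grids and answers their question on removed edges.

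## 1. Introduction

An instance of MSE consists of an undirected graph G = (V,E), distinct *terminals* s and t, and integers p ≥ 1 and k ≥ 0. The question is whether there are p s–t paths, not necessarily distinct, such that at most k edges lie on two or more of them.

A *grid subgraph* is a finite subgraph of the square lattice ℤ², given with its coordinates. In a connected grid subgraph, a *cell* is a face that is a unit square, and a *hole* is any other bounded face. The graph is *solid* if it has no holes.

### Previous results

Omran, Sack and Zarrabi-Zadeh [1] introduced the problem, for digraphs. MSE is polynomial on graphs of bounded treewidth [2], fixed-parameter tractable in p [3], and NP-hard on planar graphs [4].

To my knowledge, the best results for finite grids remain those of Fluschnik et al. [5]:

- MSE is solvable in linear time on the full n × m grid if p > max(n,m) or p ≤ min(n,m).
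- MSE is NP-hard on grid subgraphs.

They conjecture that the remaining full grids, which they call *p-narrow*, are also polynomial. They mention ongoing work in support of this, but I know of no published proof. They ask whether these grids admit an arithmetic criterion. They also ask whether MSE is fixed-parameter tractable, or even has a polynomial kernel, in the number of edges removed from the grid.

### New results

**Theorem A.** On connected grid subgraphs with N vertices and h holes, MSE can be solved in time $N^{O(\sqrt{h+1})}$.

**Theorem B.** On connected induced subgraphs of ℤ², MSE is NP-hard, and it is W[1]-hard parameterised by h. Unless ETH fails, it has no algorithm with running time $\gamma(h)N^{o(\sqrt h)}$ for any computable function γ.

An *obstacle* is a closed axis-parallel rectangle, possibly degenerate, whose corners have coordinates in ½ℤ. Removing it means deleting all edges that meet it. A single edge is deleted by a point obstacle at its midpoint.

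**Theorem C.** Let G be the n × m grid with d obstacles removed.

1. MSE can be solved in time $2^{O((d+1)^4)}\ell^{O(1)}$, where ℓ is the total *binary* length of n, m, s, t, p, k and the obstacles.
2. MSE has a polynomial kernel parameterised by the number of edges removed from a rectangular grid.
3. For d = 0, the yes-instances are described by one fixed Boolean combination of linear inequalities and congruences in n, m, p, k and the coordinates of s and t.

Theorem A extends the tractable cases of [5] from special rectangles to arbitrary shapes with any fixed number of holes. Theorem B sharpens the hardness theorem of [5] to a matching lower bound. The criterion in Theorem C(3) is obtained effectively, but we do not write it out.

### Method and tools

We slide straight segments of shared edges until they reach a terminal or a boundary. This is in the spirit of the arguments of Hanan and Hwang for rectilinear Steiner trees [6,7], except that our moves must preserve a flow.

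We then describe the flow by face potentials [8] and choose an extremal one, as in [9]. The solution splits into straight pieces whose contact graph has treewidth $O(\sqrt{h+1})$. A dynamic program in the style of [10] searches over separators of this unknown graph. Guessing separators of an unknown planar solution is also the strategy of [11].

Besides max-flow min-cut and elementary facts about planar duality and treewidth, we use the following results.

- **(T1)** [12] If every vertex of a planar graph is within distance ρ ≥ 1 of a set of z vertices, then the graph has treewidth $O(\rho\sqrt z)$.
- **(T2)** [13; 14, Theorem 14.28] In *Grid Tiling* we are given sets $S_{ij}\subseteq[q]^2$ for i,j ∈ [r]. We seek $a_1,\dots,a_r,b_1,\dots,b_r$ with $(a_j,b_i)\in S_{ij}$ for all i,j. This problem is NP-hard and W[1]-hard in r. Under ETH it has no $\gamma(r)q^{o(r)}$ algorithm.
- **(T3)** [15] Feasibility of an integer linear program with v variables and bit size S can be decided in time $v^{O(v)}S^{O(1)}$.
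- **(T4)** (Presburger's theorem.) Every first-order formula over (ℤ,+,<) is effectively equivalent to a Boolean combination of linear inequalities and congruences.

## 2. Flows and cuts

A *cut* is the set δ(X) of edges leaving a vertex set X that contains exactly one terminal. For F ⊆ E, an *F-flow* is an integer s–t flow of value p that sends at most one unit, in either direction, along each edge outside F.

The following conditions are equivalent (see [1,3]):

- there are p s–t paths whose shared edges all lie in F;
- an F-flow exists;
- every cut disjoint from F has at least p edges.

The first two are equivalent by summing paths and decomposing flows. The last two are equivalent by max-flow min-cut.

We call such an F *feasible*, and *optimal* if it is feasible and of minimum size. An optimal F is a forest, since no cut contains exactly one edge of a cycle. The third condition is the same for all p > |E|, so for explicitly given graphs we assume p ≤ |E|+1.

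## 3. Moving shared edges

In this section G is any grid subgraph.

A *horizontal bar* of F is a maximal path, with at least one edge, that consists of horizontal edges of F. Its *type* is (u⁺,u⁻), where u⁺ counts the edges of F going up from its vertices and u⁻ counts those going down. Vertical bars are defined symmetrically.

Let σ be a horizontal path and σ′ = σ + (0,1). The *rungs* are the vertical lattice edges between σ and σ′. We call σ *free upwards* if G contains σ′ and all the rungs.

If σ is a bar of F that is free upwards, its *upward shift* changes F as follows.

1. Remove the edges of σ and all rungs.
2. Add the edges of σ′.
3. Add the rung at every vertex of σ whose downward edge is in F. If u⁻ = 0 < u⁺, put back one of the removed rungs instead.

Step 3 adds max(u⁻,1) rungs, except for type (0,0), where it adds none. It adds vertical edges only in columns that already contained a vertical edge of F. Shifts in the other three directions are defined symmetrically.

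**Lemma 1.** If F is feasible and σ contains no terminal, then the shifted set F′ is feasible.

*Proof.* Let δ(X) be a cut disjoint from F′. After complementing X if necessary, σ′ lies in X. Put Y = V(σ) ∖ X.

If Y = V(σ), then F′ contains no rung, so σ has type (0,0). Then δ(X) is disjoint from F, and so |δ(X)| ≥ p.

Otherwise put X′ = X ∪ Y. The cut δ(X′) contains no edge of σ and no rung. A vertex of σ whose downward edge is in F has its rung in F′, so it was already in X. By maximality, no further horizontal edge of F meets σ. All other edges of F belong to F′ and are unaffected. Hence δ(X′) is disjoint from F.

Consider a maximal subpath of σ inside Y, with j vertices. Moving it into X removes j rungs and at least one edge of σ from the cut. It adds at most j downward edges. It adds at most one horizontal edge, because the subpath contains at most one end of σ. Thus |δ(X)| ≥ |δ(X′)| ≥ p. ∎

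Now let F be optimal, and let σ be a horizontal bar without terminals that is free upwards and downwards. If u⁺ > max(u⁻,1), the upward shift would make F smaller. Together with the symmetric statement, this gives:

> (∗) The type of σ is (1,0), (0,1), or (u,u) for some u ≥ 0. The upward shift is optimal unless the type is (0,1). The downward shift is optimal unless the type is (1,0).

A *cross* of a rectangular grid is the edge set of one full row together with one full column.

**Lemma 2.** Let B be a full a × b subgrid of G without terminals, where a,b ≥ 2. Suppose F is feasible and the edges of F incident with B are exactly a cross of B. Then F is not optimal.

*Proof.* Fix an F-flow. For v ∈ B, let in(v) be the net flow entering v from outside B, and extend this additively to sets. Then in(B) = 0. Moreover |in(v)| ≤ 2 at the corners, and |in(v)| ≤ 1 elsewhere.

We claim that some side S of B, viewed as a vertex set, has |in(S)| ≤ |S|. If in(S) > |S|, then in(v) > 0 at each corner v of S, since the other vertices of S contribute at most |S|. The same holds with signs reversed. So if the claim fails, all four sides have the same sign, say positive. Adding the sides and subtracting the corners gives

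$$\mathrm{in}(B)\ge 2(a+1)+2(b+1)-8>0,$$

a contradiction.

Fix such a side S and put B′ = B ∖ S. We reroute the flow inside B and leave it unchanged elsewhere.

First regard B′ as a single vertex. A proper subpath Y of S has |in(Y)| ≤ |Y|+1, and at least |Y|+1 edges of B leave it. The whole side has |in(S)| ≤ |S|, and |S| edges of B leave it. Summing over maximal subpaths gives the cut condition for every subset of S. By max-flow min-cut, we can therefore balance all vertices of S by an integer flow that uses each edge of B incident with S at most once.

Now every edge between B′ and the rest of G carries at most one unit. Choose a cross of B′. Extend each entering or leaving unit straight into B′ until it first meets this cross. No edge outside the cross is used twice. The remaining imbalances lie on the cross and sum to zero, so they can be cancelled along it.

Thus the cross of B can be replaced by a cross of B′, which has one edge fewer. ∎

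**Lemma 3 (anchoring).** Let A ⊆ V contain s and t. Suppose every horizontal path of G that has an edge and avoids A is free upwards and downwards. Then for every optimal F₀ there is an optimal F such that:

1. every horizontal bar of F meets A;
2. every column containing a vertical edge of F contains a vertical edge of F₀.

*Proof.* Call a horizontal bar *loose* if it avoids A. Among optimal sets satisfying (2), choose F with the fewest loose bars. Suppose σ is a loose bar.

Consider a shift of σ that is optimal by (∗). It preserves (2) and does not increase the number of loose bars. That number would decrease if the translated path met A or another horizontal bar. So the translated path is again a loose bar, and this reasoning can be repeated.

Shift σ upwards until its type is (0,1). This must happen because G is finite. Call the resulting bar σ₀. Now shift it downwards, through positions σ₁,…,σ_j, until its type is (1,0). We have j ≥ 1.

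The first downward shift leaves exactly one rung between σ₀ and σ₁. Each later shift extends this vertical path by one edge in the same column. No edge of the final set goes up from σ₀ or down from σ_j. No horizontal edge of the final set meets σ₀,…,σ_{j−1}.

Hence σ₀,…,σ_j span a full subgrid that avoids A. The edges of the final set incident with it are exactly its bottom row and one column. This contradicts Lemma 2. ∎

## 4. Proof of Theorem A

Let G be connected, with h holes. Call the holes and the outer face *large*. The *anchors* are s, t and all vertices incident with a large face. Every other vertex is surrounded by four cells. So a straight path without anchors is free in both perpendicular directions.

### 4.1 Choosing the shared edges

**Lemma 4.** There is an optimal F in which every horizontal bar contains an anchor, and every vertical bar contains an anchor or meets a horizontal bar.

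*Proof.* Lemma 3 gives optimal sets with the first property. Among them, choose one with the fewest vertical bars that violate the second property. Call these bars *bad*.

A bad bar has type (0,0). Shifting it to the right preserves optimality and changes no horizontal edge. By minimality, the translated path meets no anchor and no other bar, so it is again a bad bar. We could repeat this forever, which is impossible in a finite graph. ∎

Fix such an F for the analysis. The algorithm will not need to know it.

### 4.2 Choosing the flow

Let f₀ send p units along a fixed s–t path. An integer function φ on the faces defines a flow of value p by

$$f_\varphi(e)=f_0(e)+\varphi(\mathrm{left}(e))-\varphi(\mathrm{right}(e))\tag{1}$$

for each oriented edge e. By planar duality, every integer flow of value p arises from a unique φ that vanishes on the outer face.

An F-flow has absolute value at most p+|E| on each edge. Indeed, F is a forest, so each e ∈ F is the only edge of F leaving some vertex set, and the net flow out of that set is 0 or ±p. Hence the potential of an F-flow satisfies

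$$|\varphi|\le M:=|E|(2p+|E|)=O(N^2).$$

Choose an F-flow whose potential φ has the largest sum. Increasing φ by one on a cell c adds a counterclockwise unit circulation around c. By maximality, the result is not an F-flow. So every cell c has a *tight side*: an edge outside F that carries one unit counterclockwise around c.

Call a vertex *marked* if it is an anchor or is incident with F. Call a cell *plain* if none of its corners is marked. All faces adjacent to a plain cell are cells.

Give each plain cell an *arrow* that points out across one of its tight sides. Choose a horizontal arrow whenever possible. Two cells never point at each other, since their common side would have to carry flow in both directions.

**Lemma 5.** If a plain cell c has a vertical arrow pointing to a plain cell c′, then the arrow of c′ has the same direction.

*Proof.* By translation and rotation through 180°, assume c = [0,1]² and c′ = [0,1] × [1,2]. One unit flows from (1,1) to (0,1). Neither vertical side of c is tight for c. At the corners of c, flow is conserved and each incident edge carries at most one unit.

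Suppose the right side of c′ is tight for c′. Then two units leave (1,1), to the west and north. So one unit enters from (1,0), and the right side of c is tight for c. This is a contradiction.

Suppose the left side of c′ is tight for c′. Then two units enter (0,1), from the east and north. So one unit leaves to (0,0), and the left side of c is tight for c. This is again a contradiction.

Thus c′ has a vertical arrow, and it cannot point back to c. ∎

A *run* is a maximal sequence of plain cells with the same arrow direction in which each cell points to the next. The runs partition the plain cells. By (1), the values of φ on a run are determined by its position, its direction and the value on its first cell.

### 4.3 A labelling problem

Let Γ be the graph whose nodes are the vertices, edges and faces of G, with two nodes adjacent when they are incident in G. It is the simple graph underlying the barycentric subdivision of G, so it is connected and planar.

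Fix an orientation of each edge of G. Label the nodes of Γ as follows.

- A vertex receives a dummy label.
- A face receives an integer in [−M,M].
- An edge e receives either the label "shared", or a pair (a,b) of integers in [−M,M] with |f₀(e)+a−b| ≤ 1.

A labelling is *valid* if, whenever an edge has label (a,b), its left face has label a and its right face has label b. These are constraints between adjacent nodes of Γ. The *cost* is the number of edges labelled "shared".

By (1), the shared edges of any valid labelling form a feasible set. Conversely, F and φ give a valid labelling λ of cost |F|. So it suffices to find a valid labelling of minimum cost, and λ is one.

A *piece* is a partial labelling of one of three kinds:

1. a single node with any allowed label;
2. a straight path in Γ that alternates between vertices and edges of G, with all its edges labelled "shared";
3. a straight sequence of consecutive cells c₁,…,c_j, together with the sides between consecutive cells.

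In a piece of kind 3, the label of c₁ is arbitrary. The other cell labels are determined by requiring that, in (1), the side between c_i and c_{i+1} carries one unit counterclockwise around c_i. Each such side is labelled with the pair of labels of its faces. We discard the piece if a label is out of range.

There are $N^{O(1)}$ pieces, and they can be listed without knowing F or φ.

**Lemma 6.** The nodes of Γ can be partitioned into connected parts such that λ restricts to a piece on each part, and contracting the parts gives a graph H of treewidth $O(\sqrt{h+1})$.

*Proof.* View a bar as the path in Γ formed by its vertices and edges. Take the following parts:

- each horizontal bar;
- each component that remains of a vertical bar after deleting the vertices of horizontal bars;
- each run, with the sides between its consecutive cells;
- each remaining node by itself.

These parts are disjoint and connected, and λ restricts to a piece on each. The graph H is a minor of Γ, so it is planar.

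Let Z be the set of parts that contain s, t or a large face. Then |Z| ≤ h+3. We bound distances to Z in H.

- A part containing an anchor has distance at most 1. This includes all horizontal bars.
- By Lemma 4, a part of a vertical bar contains an anchor or is adjacent to a horizontal bar. So every part containing a marked vertex has distance at most 2.
- A cell that is not plain therefore has distance at most 3.
- By Lemma 5, the last cell of a vertical run points to a cell that is not plain. So a vertical run has distance at most 5.
- The last cell of a horizontal run points to a cell that is not plain or lies in a vertical run. So a horizontal run has distance at most 7.

This covers all faces. Every vertex and edge of G is incident with a face, so every part has distance at most 8. Now apply (T1). ∎

### 4.4 The algorithm

Fix $w=O(\sqrt{h+1})$ larger than the treewidth bound in Lemma 6. A *patch* is a union of at most w pieces with disjoint domains that violates no constraint within its own domain. The empty patch is allowed. There are $N^{O(w)}$ patches.

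Write ∂C for the set of nodes outside C that have a neighbour in C. A *state* is a pair (α,C), where α is a patch and C is a component of Γ − dom α. Define

$$T(\alpha,C)=\min_\beta\Big(\mathrm{cost}(\beta|_C)+\sum_{C'}T(\beta,C')\Big).\tag{2}$$

Here β ranges over the patches whose domain meets C and contains ∂C, and which agree with α on ∂C. The sum is over the components C′ of Γ[C] − dom β. An empty minimum is ∞.

Each (β,C′) is a state, and |C′| < |C|. So all values can be computed in time $N^{O(w)}$. We claim that T(∅,V(Γ)) = |F|.

*Lower bound.* By induction on |C|, a finite value T(α,C) is the cost of a labelling of C that, together with α, satisfies every constraint involving C. To see this, combine β with the labellings of the components C′. Different components are not adjacent, and β agrees with α on ∂C. Hence T(∅,V(Γ)) ≥ |F|.

*Upper bound.* We use the characterisation of treewidth by elimination orders. Since H has treewidth less than w, its nodes have a linear order with the following property. If C_x is the component containing x in H[{y : y ≤ x}], then C_x has at most w−1 neighbours outside itself.

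Each component of H[C_x] − x equals C_y, where y is its largest node. For the largest node x of H, we have C_x = V(H).

Let Ĉ_x be the union of the parts in C_x. We prove by induction on x that

$$T(\alpha,\hat C_x)\le \mathrm{cost}(\lambda|_{\hat C_x})$$

for every state (α,Ĉ_x) in which α is a restriction of λ.

Let β be the restriction of λ to the part x and to the parts outside C_x that are adjacent to C_x. This is a patch, and it is allowed in (2). Since the parts are connected, the components C′ in (2) are exactly the sets Ĉ_y for the components C_y of H[C_x] − x. The induction hypothesis applies to each of them and gives the inequality.

Taking the largest x gives T(∅,V(Γ)) ≤ |F|. This proves Theorem A. ∎

## 5. Proof of Theorem B

We reduce from Grid Tiling, with the notation of (T2).

### 5.1 A flow problem with lists

For 0 ≤ i,j ≤ r+1, define the points

$$u_{ij}=(2i+j,\ j),\qquad v_{ij}=(2i+j+1,\ j).$$

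Let D be the digraph on these points with the arcs $u_{ij}\to v_{ij}$, $v_{ij}\to u_{i+1,j}$ and $v_{ij}\to u_{i,j+1}$, whenever both ends exist. Every arc is a unit step right or up. Counting vertices and arcs gives

$$|E(D)|-|V(D)|+1=(r+1)^2.$$

The source is $u_{00}$ and the sink is $v_{r+1,r+1}$. Put p = r(q+q²)+2. Give each arc e a list $L_e\subseteq[p]$:

| Arc | List |
|---|---|
| $u_{ij}\to v_{ij}$ with i,j ∈ [r] | $\{a+qb:(a,b)\in S_{ij}\}$ |
| $v_{ij}\to u_{i+1,j}$ with j ∈ [r] | {1,…,q} |
| $v_{ij}\to u_{i,j+1}$ with i ∈ [r] | {q,2q,…,q²} |
| all other arcs | {1,…,p} |

The arcs in the last row of the table form two source–sink *frame paths*. One follows i = 0 and then j = r+1. The other follows j = 0 and then i = r+1.

A *list flow* is a source–sink flow x of value p with $x_e\in L_e$ for every arc e.

**Lemma 7.** A list flow exists if and only if the Grid Tiling instance has a solution.

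*Proof.* Take a list flow and i,j ∈ [r]. The arcs entering $u_{ij}$ carry a and qb, and the arcs leaving $v_{ij}$ carry a′ and qb′, for some a,b,a′,b′ ∈ [q]. The map (a,b) ↦ a+qb is injective on [q]². Conservation therefore gives $(a,b)=(a',b')\in S_{ij}$. So a depends only on j and b depends only on i, which gives a solution.

Conversely, take a solution. For j ∈ [r], send $a_j$ units along the frame to $v_{0j}$, through all vertices with second index j to $u_{r+1,j}$, and along the frame to the sink. For i ∈ [r], send $qb_i$ units through the vertices with first index i in the same way. At least two units remain. Send them along the two frame paths, at least one unit on each. ∎

Next we replace lists by costs. Define $g_e$ on {0,…,p} by

$$g_e(y)=\begin{cases}y&\text{if }y\in L_e,\\ y+1&\text{if }y\in[p]\setminus L_e,\end{cases}\qquad g_e(0)=g_e(1).$$

This function is nondecreasing. For −p ≤ y ≤ p we have $g_e(|y|)\ge y$, with equality exactly when $y\in L_e$.

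Let x be an integer flow of value p in D, with negative values allowed and all $|x_e|\le p$. Every arc increases the coordinate sum by one, so $\sum_e x_e=p(4r+5)$. Therefore

$$\sum_e\big(g_e(|x_e|)-g_e(1)\big)\ \ge\ K:=p(4r+5)-\sum_e g_e(1),\tag{3}$$

with equality if and only if x is a list flow. If K < 0, there is no list flow, and we output a fixed no-instance. So assume K ≥ 0.

### 5.2 Realising the costs in the grid

Put Λ = p²|V(D)| + p|E(D)| + 1 and W = Λp+1.

For each arc e, define a nondecreasing sequence $w_e(1),\dots,w_e(W)$ as follows. Each value y ∈ [p−1] occurs $\Lambda(g_e(y+1)-g_e(y))$ times, and all remaining terms equal p. At most Λp terms are smaller than p, so this is well defined and $w_e(W)=p$. For 0 ≤ y ≤ p,

$$|\{c:w_e(c)<y\}|=\Lambda\big(g_e(y)-g_e(1)\big).\tag{4}$$

Replace each vertex z of D by the *square* (W+p)z + {0,…,p−1}².

For a horizontal arc e, there are W columns between its two squares. In the c-th of them, take $w_e(c)$ consecutive points, going up from the level of the squares' bottom row. These points form the *corridor* of e. For a vertical arc, use the transposed construction and read rows for columns below.

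Let G be the subgraph of ℤ² induced by all squares and corridors. Choose s in the source square and t in the sink square. Put k = Λ(K+1)−1. The graph G is connected, and its bounding box has size polynomial in r and q.

Different corridors are not adjacent. Exactly $w_e(c)$ edges join column c of the corridor of e to the following column, which for c = W belongs to the head square.

By Euler's formula, the number of holes is 1−χ, where χ = #vertices − #edges + #cells. Each square contributes 1 to χ. In a corridor, each of the W columns contributes 1. Each of the W+1 gaps between consecutive columns, including the two gaps at the squares, contributes −1. Hence χ = |V(D)|−|E(D)|, and

$$h=(r+1)^2.$$

**From a list flow to a feasible set.** Let x be a list flow. Put a spanning tree of every square into F.

In the corridor of e, let c be the first column with $w_e(c)\ge x_e$. Add to F the c bottom-row edges from the tail square to column c, and the lowest $x_e-1$ edges within column c. These edges distribute $x_e$ units to $x_e$ different rows. Each row then carries one unit to the head square. The spanning trees balance the flow inside the squares.

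So F is feasible. By (4) and equality in (3),

$$|F|\le\Lambda K+p|E(D)|+p^2|V(D)|=k.$$

**From a feasible set to a list flow.** Let F be feasible with |F| ≤ k, and take an F-flow. Its net values $y_e$ through the corridors form an integer flow of value p in D, possibly with negative entries. Cancelling flow cycles gives such a flow x with $|x_e|\le\min(|y_e|,p)$.

If $w_e(c)<|x_e|$, then one of the edges from column c to the following column lies in F. These edge sets are pairwise disjoint. By (4),

$$\Lambda\sum_e\big(g_e(|x_e|)-g_e(1)\big)\le|F|<\Lambda(K+1).$$

So equality holds in (3), and x is a list flow.

The reduction takes polynomial time and produces h = (r+1)² holes. Theorem B follows from Lemma 7 and (T2). ∎

## 6. Proof of Theorem C

Here V = {0,…,n−1} × {0,…,m−1}. A row is *critical* if it is the first or last row, contains a terminal, or has height within distance 1 of the height of an obstacle corner. Critical columns are defined symmetrically. There are at most κ = 6d+4 of each.

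The definition gives the following property, and its analogue for rows.

> (U) If the columns x₁,…,x₂ are all non-critical, then the x-range of each obstacle either contains [x₁−1,x₂+1] or is disjoint from it.

For F ⊆ E, give each edge of the full grid an *F-weight*. It is 0 if the edge is not in G, ∞ if it is in F, and 1 otherwise. Then F is feasible exactly when every cut of the full grid has weight at least p.

**Lemma 8.** Let B = {x₁,…,x₂} × J contain no terminal, where 0 < x₁ ≤ x₂ < n−1 and J is an interval of rows. Suppose that:

- edges incident with B that are horizontal translates of each other have equal weight;
- vertical edges leaving B have weight 0.

Then for every cut δ(X) there is a column of B such that copying its membership pattern in X to all columns of B does not increase the weight of the cut.

*Proof.* Choose the column x* of B whose vertical edges contribute the least weight to the cut. After copying, the vertical contribution is no larger.

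In each row of J, the new number of cut edges between columns x₁−1 and x₂+1 equals the old number of membership changes along the subsequence x₁−1, x*, x₂+1. This is at most the old number of cut edges there. ∎

### 6.1 Few bars suffice

**Lemma 9.** If a feasible set exists, then some optimal set has at most 2κ² bars, all lying along critical rows and columns.

*Proof.* By (U), a horizontal path of G with at least one edge in a non-critical row is free upwards and downwards. Apply Lemma 3 with A the union of the critical rows. Then apply its transpose with A the union of the critical columns. By part (2) of that lemma, the second application keeps all horizontal edges in critical rows.

So there are optimal sets whose bars all lie along critical rows and columns. Among them, choose F with the fewest bars.

We claim that each horizontal bar meets a critical column. Suppose instead that a bar σ in row y spans only non-critical columns x₁,…,x₂. No vertical edge of F lies in these columns.

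Let J be the set of rows of the maximal vertical path of G through (x₁,y), and put B = {x₁,…,x₂} × J. By (U), G contains the full grid on {x₁−1,…,x₂+1} × J, and no vertical edge of G leaves B.

If another bar meets B, it is horizontal. In that case shift σ, which has type (0,0), towards it until σ first meets another bar. This happens in a critical row. By Lemma 1, the result is optimal and has fewer bars, a contradiction.

So the only edges of F incident with B are those of σ. By optimality, some cut has (F∖σ)-weight less than p. By Lemma 8, there is such a cut with no horizontal edge inside B. Its F-weight is then also less than p, a contradiction.

The claim follows, and so does its transpose. Thus every bar contains one of the at most κ² intersections of a critical row and a critical column. Each intersection lies on at most two bars. ∎

### 6.2 Checking feasibility

Call F ⊆ E *simple* if it is given as a union of at most 2κ² edge-disjoint straight paths along critical rows and columns. By Lemma 9, it suffices to search among simple sets.

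For a simple F, call a column *principal* if it is critical or contains an end of one of the paths. Partition the columns into single principal columns and maximal intervals of other columns. Do the same for rows. Each partition has O(κ²) classes. The products of these classes are the *blocks*, and there are O(κ⁴) of them.

By (U) and the choice of principal columns, Lemma 8 applies to each interval of non-principal columns, with J the set of all rows. Apply it to all these intervals, and then apply its transpose to the intervals of non-principal rows. The second stage copies whole rows, so it preserves the effect of the first. We obtain:

> (∗∗) A simple F is feasible if and only if every cut δ(X) with X a union of blocks has F-weight at least p.

All grid edges between two given adjacent blocks have the same weight. Their number is the common height or width of the two blocks. So feasibility can be checked by one minimum-cut computation on the graph of blocks, with capacities written in binary. In particular, **the binary-encoded problem is in NP**.

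### 6.3 The three assertions

**(1)** The *pattern* of a simple set records the following data:

- the ordered lists of principal columns and rows, without their coordinates;
- which of them are critical;
- which consecutive ones are at distance one;
- the principal row and column of each end of each path.

There are $2^{O(\kappa^2\log\kappa)}$ patterns. Fix one, and treat the coordinates of its principal rows and columns as O(κ²) integer variables. Require the critical ones to have their prescribed values. Require each consecutive difference to be 1 or at least 2, as the pattern specifies. It is easy to find a solution of these conditions if one exists. If none exists, discard the pattern.

By (U), whether a grid edge lies in G depends only on its direction and on how the coordinates of its midpoint compare with the critical coordinates. So the pattern determines whether its paths are edge-disjoint paths of G along critical rows and columns. If they are not, discard it. The pattern also determines the weight per edge between any two adjacent blocks. All this can be read off from any one solution.

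Path lengths and block dimensions are affine functions of the variables. Hence |F| ≤ k is a linear inequality. Each cut in (∗∗) either has infinite weight and can be ignored, or gives one linear inequality with right-hand side p.

This is an integer program with O(κ²) variables and $2^{O(\kappa^4)}$ constraints. By Lemma 9 and (∗∗), the instance is a yes-instance exactly when the program of some pattern is feasible. By (T3), the total time is $2^{O(\kappa^4)}\ell^{O(1)}$.

**(2)** Consider an explicitly given grid with N vertices and d removed edges. We may assume p,k ≤ 2N+1.

If log₂N ≥ (d+1)⁴, the algorithm of part (1) runs in polynomial time. We solve the instance and output an equivalent one of constant size.

Otherwise the binary encoding has length O((d+1) log N) = O((d+1)⁵). We now use the standard way of turning a compression into a kernel [16]. The binary-encoded problem is in NP. By the proof of Theorem B, it therefore has a polynomial-time reduction to MSE on an explicitly given rectangular grid with removed edges: place the constructed graph in its bounding box. The output has size polynomial in d, and hence so does its number of removed edges. This is a polynomial kernel.

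**(3)** For d = 0, distinguish the finitely many cases for the order and coincidences of the terminal and boundary coordinates. In each case, part (1) gives a fixed finite list of integer programs. Their constraints are linear with constant coefficients, jointly in the variables and in n, m, p, k and the terminal coordinates. So one existential formula over (ℤ,+,<) defines the yes-instances. Now apply (T4). ∎

## References

1. M. T. Omran, J.-R. Sack, H. Zarrabi-Zadeh. Finding paths with minimum shared edges. *J. Comb. Optim.* 26 (2013).
2. Y. Aoki, B. V. Halldórsson, M. M. Halldórsson, T. Ito, C. Konrad, X. Zhou. The minimum vulnerability problem on graphs. COCOA 2014.
3. T. Fluschnik, S. Kratsch, R. Niedermeier, M. Sorge. The parameterized complexity of the Minimum Shared Edges problem. arXiv:1602.01739.
4. T. Fluschnik, M. Sorge. The Minimum Shared Edges problem on planar graphs. arXiv:1602.01385.
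5. T. Fluschnik, M. Hatzel, S. Härtlein, H. Molter, H. Seidler. The Minimum Shared Edges problem on grid-like graphs. arXiv:1703.02332.
6. M. Hanan. On Steiner's problem with rectilinear distance. *SIAM J. Appl. Math.* 14 (1966).
7. F. K. Hwang. On Steiner minimal trees with rectilinear distance. *SIAM J. Appl. Math.* 30 (1976).
8. R. Hassin. Maximum flow in (s,t) planar networks. *Inform. Process. Lett.* 13 (1981).
9. S. Khuller, J. Naor, P. Klein. The lattice structure of flow in planar graphs. *SIAM J. Discrete Math.* 6 (1993).
10. S. Arnborg, D. G. Corneil, A. Proskurowski. Complexity of finding embeddings in a k-tree. *SIAM J. Algebraic Discrete Methods* 8 (1987).
11. D. Marx, M. Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. ESA 2015.
12. E. D. Demaine, F. V. Fomin, M. Hajiaghayi, D. M. Thilikos. Fixed-parameter algorithms for (k,r)-center in planar graphs and map graphs. *ACM Trans. Algorithms* 1 (2005).
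13. D. Marx. On the optimality of planar and geometric approximation schemes. FOCS 2007.
14. M. Cygan et al. *Parameterized Algorithms.* Springer, 2015.
15. R. Kannan. Minkowski's convex body theorem and integer programming. *Math. Oper. Res.* 12 (1987).
16. H. L. Bodlaender, S. Thomassé, A. Yeo. Kernel bounds for disjoint cycles and disjoint paths. *Theoret. Comput. Sci.* 412 (2011).
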